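\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of the Achlioptas--Naor theorem\\ on the chromatic number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achlioptas and Naor determined the chromatic number of $G(n,d/n)$ up to two consecutive values, for each fixed $d>0$. We give a short, self-contained proof, which compares the random graph, edge by edge, with a slightly denser graph that has a planted coloring.
\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph on $n$ vertices whose edges appear independently with probability $p$, and let $\chi(G)$ be the chromatic number of a graph $G$. We are concerned with the sparse case $p=d/n$, where $d>0$ is a constant. Our purpose is to give a simple proof of the following two results.

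\begin{theorem}[Achlioptas and Naor~\cite{AN}]\label{thm:main}
Fix $d>0$ and put $k_d=\min\{k\in\mathbb N: 2k\log k>d\}$. Then
\[
\lim_{n\to\infty}\Pr\big[\chi(G(n,d/n))\in\{k_d,k_d+1\}\big]=1 .
\]
\end{theorem}

\begin{theorem}[Achlioptas and Naor~\cite{AN}]\label{thm:exact}
For an integer $k\ge2$ and a constant $d$ with $(2k-1)\log k\le d<2k\log k$,
\[
\lim_{n\to\infty}\Pr\big[\chi(G(n,d/n))=k+1\big]=1 .
\]
\end{theorem}

Concentration of the chromatic number was discovered by Shamir and Spencer~\cite{SS}, and \L uczak~\cite{Lu} showed that in the sparse case two values suffice. These arguments do not locate the values. To locate them, Achlioptas and Naor proceeded in two stages. They first bounded the second moment of the number of balanced colorings, by optimizing over stochastic matrices and applying Laplace's method. This gives colorability with probability bounded away from zero. They then raised the probability to $1-o(1)$ using the sharp threshold theorem of Achlioptas and Friedgut~\cite{AF}, which rests on Friedgut's Fourier-analytic criterion~\cite{Fr}.

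Both stages have been revisited. Hartigan, Pollard and Tatikonda~\cite{HPT} simplified the first by means of conditioned Poisson variables. The second can be replaced by small subgraph conditioning, as in Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} for regular graphs, Bapst, Coja-Oghlan and Efthymiou~\cite{BCE}, and Banks, Moore, Neeman and Netrapalli~\cite{BMNN}. That method requires the exact asymptotics of the second moment and the limiting law of the short cycles. For satisfiability and hypergraph $2$-coloring, elementary proofs of sharpness have recently been found; see~\cite{Za} and its references. Stronger bounds on the threshold for large $k$ come from a more elaborate second moment argument~\cite{CV}.

The proof given here needs no sharp threshold theorem, cycle counts, matrix optimization or Laplace method. Write $q=k-1$. A graph with a planted $k$-coloring is colorable by construction, and we show that after discarding a fraction slightly above $q^{-2}$ of its edges one can regard the rest as uniformly random. The only global input is that two random colorings are nearly uncorrelated. A Gaussian integral gives this up to $q\log q/(1-q^{-2})$ edges per vertex. The edges that remain therefore number up to $q\log q$ per vertex, which is exactly what Theorem~\ref{thm:main} requires. The argument also gives a polynomial bound on the failure probability.

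Several ingredients are borrowed. The second moment of balanced colorings, and the density up to which it works, come from~\cite{AN}. For the planted model see~\cite{AC}. Embedding independent edges one at a time in a dependent model is the idea behind the sandwich theorems of~\cite{KV,DFRS}. Deleting a vertex and expressing correlations through overlaps is the cavity method~\cite{Ta}. Sub-Gaussian estimates were used to bound second moments in~\cite{PWBM}, and ours combines inequalities of Bennett~\cite{Be} and of Kearns and Saul~\cite{KS}. What we believe to be new is the passage from the overlap bound to colorability in Sections~\ref{sec:planted} and~\ref{sec:edge}. Everything we use, beyond textbook probability, is proved below.

\section{Preliminaries}

We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to w.h.p. Implied constants may depend on $k$ and the other fixed parameters, but not on $n$ or $m$. We write $x_+=\max\{x,0\}$.

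A \emph{random edge} is a uniformly random ordered pair of distinct vertices, and $\E_e$ is the average over a random edge $e$. Let $G(n,m)$ be the multigraph formed by the first $m$ terms of a sequence $e_1,e_2,\dots$ of independent random edges. Let $N$ be an independent Poisson variable with mean
\[
-\tbinom n2\log(1-d/n)=dn/2+O(1).
\]
In $G(n,N)$ the pairs of vertices are joined independently with probability $d/n$. Repeated edges do not affect colorability, so we identify $G(n,d/n)$ with $G(n,N)$.

Fix $k\ge2$ and put $q=k-1$. As the set of colors we take the vertex set $\Omega\subset\R^q$ of a regular simplex, that is, $k$ unit vectors with pairwise inner products $-1/q$. For uniform $\omega\in\Omega$ and all $x,y\in\R^q$,
\begin{equation}\label{eq:simplex}
\E_\omega\,\omega=0,\qquad \E_\omega\,(\omega\cdot x)(\omega\cdot y)=\frac{x\cdot y}{q}.
\end{equation}
(It suffices to check the second identity for $x,y\in\Omega$.) For $\sigma\in\Omega^n$ and $e=(u,v)$ put $\sigma_e=\sigma_u\cdot\sigma_v$. Then $1-\sigma_e$ is $0$ if $e$ is monochromatic and $k/q$ otherwise. Let $\E_\sigma$ denote the average over all of $\Omega^n$. For a multigraph $G$ with $m$ edges define
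\[
L(G)=\E_\sigma\prod_{e\in G}(1-\sigma_e)=k^{-n}(k/q)^m\cdot\#\{\text{proper $k$-colorings of }G\}.
\]
With $\bar\sigma=\frac1n\sum_u\sigma_u$, every $\sigma$ satisfies
\begin{equation}\label{eq:oneedge}
\E_e(1-\sigma_e)=\frac{n}{n-1}\big(1-|\bar\sigma|^2\big)\le\frac n{n-1}.
\end{equation}
Now $\E L(G(n,m))=\E_\sigma[\E_e(1-\sigma_e)]^m$ and $\E_\sigma\sigma_e=0$. Hence Jensen's inequality and~\eqref{eq:oneedge} give
\begin{equation}\label{eq:first}
1\le\E L(G(n,m))\le\Big(\frac n{n-1}\Big)^m.
\end{equation}

The lower bound on $\chi$ is the usual first moment argument, attributed in~\cite{AN} to Devroye.

\begin{lemma}\label{lem:lower}
If $k\ge1$, $d>0$ and $d\ge(2k-1)\log k$, then w.h.p.\ $\chi(G(n,d/n))>k$.
\end{lemma}

\begin{proof}
For $k=1$ it is enough that $N>0$ w.h.p. Let $k\ge2$. Since $\log(k/q)=\int_q^k dx/x>2/(2k-1)$, there is $0<c<d/2$ with $k(q/k)^c<1$. By~\eqref{eq:first}, the expected number of proper $k$-colorings of $G(n,\lfloor cn\rfloor)$ is $O\big([k(q/k)^c]^n\big)=o(1)$. Finally, $N\ge cn$ w.h.p.
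\end{proof}

The substance of both theorems is the upper bound.

\begin{proposition}\label{prop:upper}
If $k\ge3$ and $0<d<2(k-1)\log(k-1)$, then $G(n,d/n)$ is $k$-colorable with probability $1-O(n^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
We have $k_d\ge2$ and $2(k_d-1)\log(k_d-1)\le d<2k_d\log k_d$. Lemma~\ref{lem:lower} with $k_d-1$ colors and Proposition~\ref{prop:upper} with $k_d+1$ colors give Theorem~\ref{thm:main}. For Theorem~\ref{thm:exact}, apply them with $k$ and $k+1$ colors respectively.
\end{proof}

For the rest of the paper $k\ge3$, and
\[
c_*=\frac{q\log q}{1-q^{-2}} .
\]

\section{The planted model and thinning}\label{sec:planted}

Write $G_m=G(n,m)$. Reweighting the law of $G_m$ by $L(G_m)$ gives the planted model, which is supported on $k$-colorable graphs. Suppose that adding an edge never multiplied $L$ by less than $\rho$. Then each planted edge, given the others, would have density at least about $\rho$ with respect to a random edge, and we could extract about $\rho m$ independent random edges from the planted graph. The quantity
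\[
\Delta=\E\big(\rho L(G_{m-1})-L(G_m)\big)_+
\]
measures the failure of this supposition, and the next lemma makes the comparison exact.

\begin{lemma}\label{lem:thin}
Let $m\ge1$ and $0<\rho<1$. Let $N'$ be independent of the edges and binomial with parameters $m$ and $\rho'=\rho(n-1)/n$. Then
\[
\Pr[\chi(G(n,N'))>k]\le m\Delta .
\]
\end{lemma}

\begin{proof}
Take $f_1,\dots,f_m$ independent of one another and of $G_m$, each being a random edge with probability $\rho'$ and absent otherwise. Let $H_j$ have the edges $e_1,\dots,e_j,f_{j+1},\dots,f_m$, and put
\[
\varphi_j=\E\big[L(G_m)\,\one\{\chi(H_j)>k\}\big].
\]
Since $H_m=G_m$, we have $\varphi_m=0$. Since $H_0$ is independent of $G_m$ and distributed as $G(n,N')$, \eqref{eq:first} gives $\varphi_0\ge\Pr[\chi(G(n,N'))>k]$. It remains to show that $\varphi_{j-1}-\varphi_j\le\Delta$ for $1\le j\le m$.

Condition on all $e_i$ and $f_i$ with $i\ne j$. This determines $G=G_m-e_j$ and $H=H_j-e_j=H_{j-1}-f_j$. If $\chi(H)>k$, the conditional contribution to $\varphi_{j-1}-\varphi_j$ is zero. Otherwise, let $B$ be the set of edges $e$ with $\chi(H+e)>k$. The contribution is then
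\[
\E_e[L(G+e)]\cdot\rho'\,\E_e[\one_B(e)]-\E_e[L(G+e)\one_B(e)].
\]
By~\eqref{eq:oneedge}, $\rho'\,\E_eL(G+e)\le\rho L(G)$. So the contribution is at most
\[
\E_e\big[\big(\rho L(G)-L(G+e)\big)\one_B(e)\big]\le\E_e\big(\rho L(G)-L(G+e)\big)_+ .
\]
As $G$ is distributed like $G_{m-1}$, the expectation of the right side is $\Delta$.
\end{proof}

How large can $\rho$ be? Closing a path of two edges into a triangle multiplies $L$ by $1-q^{-2}$, and a random edge does this with probability of order $1/n$. The following estimate says that anything worse is much rarer.

\begin{theorem}\label{thm:edge}
If $0<c<c_*$, $0<\rho<1-q^{-2}$ and $m=\lfloor cn\rfloor$, then $\Delta=O(n^{-3/2})$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $d/2<q\log q=(1-q^{-2})c_*$, we can choose $c$ and $\rho$ as in Theorem~\ref{thm:edge} with $\rho c>d/2$. By Lemma~\ref{lem:thin}, $G(n,N')$ is $k$-colorable with probability $1-O(n^{-1/2})$. The means of $N$ and $N'$ are $dn/2+O(1)$ and $\rho cn+O(1)$, and their variances are $O(n)$. By Chebyshev's inequality, $G(n,N)\subseteq G(n,N')$ with probability $1-O(1/n)$.
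\end{proof}

\section{The effect of a single edge}\label{sec:edge}

For a $k$-colorable multigraph $G$ on $n$ vertices, let $\langle\cdot\rangle$ denote the average over two independent uniformly random \emph{proper} colorings $\sigma,\tau$ of $G$. Their \emph{overlap} is the $q\times q$ matrix
\[
M=\frac1n\sum_u\sigma_u\tau_u^{\T}.
\]
Its Euclidean (Frobenius) norm satisfies $\|M\|\le1$. If $G$ is not $k$-colorable, we interpret $L(G)\langle\cdot\rangle$ as $0$.

Theorem~\ref{thm:edge} follows from two lemmas. The first, proved in Section~\ref{sec:overlap}, says that the overlap is small in the planted model.

\begin{lemma}\label{lem:overlap}
Fix $0<c<c_*$. Uniformly over $m\le cn$, the graph $G=G(n,m)$ satisfies
\[
\E\big[L(G)\langle\|M\|^3\rangle\big]=O(n^{-3/2}).
\]
\end{lemma}

The second holds for every colorable graph and describes the addition of a vertex of degree $D$.

\begin{lemma}\label{lem:star}
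Let $G$ be $k$-colorable, let $\omega\in\Omega$, and let $\eta=q^{-2}+\gamma<1$ with $\gamma>0$. For $D\ge1$ independent uniformly random vertices $x_1,\dots,x_D$ of $G$, put
\[
\Xi=\Big\langle(\eta-\omega\cdot\sigma_{x_D})\prod_{i<D}(1-\omega\cdot\sigma_{x_i})\Big\rangle .
\]
Then $\E(-\Xi)_+\le\gamma^{-4}\,128^D\langle\|M\|^3\rangle$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Condition on the first endpoint $u$ of $e_m$ and on the set of indices $j\le m$ for which $e_j$ contains $u$. Let $D$ be the number of these indices, so that $D-1$ is binomial with parameters $m-1$ and $2/n$. Under this conditioning, $G=G_m-u$ is distributed as $G(n-1,m-D)$. The other endpoints $x_1,\dots,x_D$ of the edges at $u$ are independent uniform vertices of $G$, independent of $G$. We number them so that $e_m=(u,x_D)$.

By the symmetry of the colors, we may fix $\sigma_u=\omega$ when computing $L(G_m)$ and $L(G_{m-1})$. With $\eta=1-\rho>q^{-2}$, this gives
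\[
L(G_m)-\rho L(G_{m-1})=L(G)\Big\langle(1-\omega\cdot\sigma_{x_D}-\rho)\prod_{i<D}(1-\omega\cdot\sigma_{x_i})\Big\rangle=L(G)\,\Xi .
\]
Average over the $x_i$ using Lemma~\ref{lem:star}, and then over $G$ using Lemma~\ref{lem:overlap} (with $n-1$ vertices and a slightly larger $c$). We obtain $\Delta\le O(n^{-3/2})\,\E\,128^D$. Finally, $\E\,128^D=128(1+254/n)^{m-1}=O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
For $S\subseteq\{1,\dots,D\}$ put $b_S=\big\langle\prod_{i\in S}\omega\cdot\sigma_{x_i}\big\rangle$. Expanding the product gives
\begin{equation}\label{eq:expand}
\Xi=\eta+\sum_{S\ne\emptyset}(-1)^{|S|}\eta_S\,b_S ,
\end{equation}
where $\eta_S=1$ if $D\in S$ and $\eta_S=\eta$ otherwise. By the symmetry of the colors, $b_S$ does not depend on $\omega$. Averaging over $\omega$ and using~\eqref{eq:simplex},
\[
b_{\{i\}}=0,\qquad b_{\{i,j\}}=\frac{\langle\sigma_{x_i}\cdot\sigma_{x_j}\rangle}{q}\ge-q^{-2}\quad(i\ne j).
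\]
Call a nonempty set $S$ \emph{large} if $|b_S|>t$, where $t=\gamma2^{-D}<1$. The sets that are not large contribute at least $-\gamma$ to~\eqref{eq:expand}, and any one pair contributes at least $-q^{-2}$. So if $\Xi<0$, then either some set with at least three elements is large, or two distinct pairs are large.

Put $R=\frac1n\sum_x(\omega\cdot\sigma_x)(\omega\cdot\tau_x)=\omega^{\T}M\omega$, so that $|R|\le\|M\|\le1$. Write $b_S^2$ as an average over $\sigma$ and $\tau$, and then average over the $x_i$. This gives $\E b_S^2=\langle R^{|S|}\rangle$. In particular,
\[
\E b_S^2\le\langle|R|^3\rangle\qquad\text{if }|S|\ge3 .
\]
Now let $S$ and $T=\{i,j\}$ be distinct pairs, with $i\notin S$. Averaging over $x_i$ alone leaves $b_S$ unchanged and turns $b_T^2$ into $\langle R\,(\omega\cdot\sigma_{x_j})(\omega\cdot\tau_{x_j})\rangle\le\langle|R|\rangle$. Hence, by H\"older's inequality,
\[
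\E\,b_S^2b_T^2\le\langle R^2\rangle\langle|R|\rangle\le\langle|R|^3\rangle .
\]
By Markov's inequality, each of the events ``$S$ is large'' (for $|S|\ge3$) and ``$S$ and $T$ are large'' (for distinct pairs) has probability at most $t^{-4}\langle\|M\|^3\rangle$. There are at most $4^D$ such events, and always $|\Xi|\le2^D$. Thus $\E(-\Xi)_+\le2^D4^Dt^{-4}\langle\|M\|^3\rangle$, as claimed.
\end{proof}

\section{Proof of Lemma~\ref{lem:overlap}}\label{sec:overlap}

The constant $c_*$ enters through the following bound for a single random color, which we prove in the appendix.

\begin{lemma}\label{lem:subg}
For every $\theta\in\R^q$, $\ \E_\omega\, e^{\theta\cdot\omega}\le\exp\big(q|\theta|^2/(4c_*)\big)$.
\end{lemma}

Choose $\lambda>c$ and $\e>0$ with $\alpha=(1+\e)\lambda/c_*<1$. Let $\mathcal B$ be the set of $\sigma\in\Omega^n$ that use each color at most $(1+\e)n/k$ times. Since $\|M\|\le1$, the Cauchy--Schwarz inequality gives
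\begin{equation}\label{eq:split}
\E\big[L(G)\langle\|M\|^3\rangle\big]\le\E\big[L(G)\langle\one_{\sigma\notin\mathcal B}\rangle\big]
+\Big(\E\big[L(G)^2\langle\one_{\sigma\in\mathcal B}\|M\|^6\rangle\big]\Big)^{1/2}.
\end{equation}
By~\eqref{eq:oneedge}, the first term is at most $(\frac n{n-1})^m\,\E_\sigma\one_{\sigma\notin\mathcal B}$, which is exponentially small by Chernoff's bound.

For the second term, note that $\|M\|^2=n^{-2}\sum_{u,v}(\sigma_u\cdot\sigma_v)(\tau_u\cdot\tau_v)$. Therefore, for all $\sigma,\tau\in\Omega^n$,
\[
\E_e(1-\sigma_e)(1-\tau_e)=\frac n{n-1}\big(1-|\bar\sigma|^2-|\bar\tau|^2+\|M\|^2\big)\le\frac n{n-1}\,e^{\|M\|^2}.
\]
Using the independence of the edges, and then $x^3\le6e^x$ with $x=(\lambda-c)n\|M\|^2$, we get
\begin{align*}
\E\big[L(G)^2\langle\one_{\sigma\in\mathcal B}\|M\|^6\rangle\big]
&=\E_\sigma\E_\tau\,\one_{\sigma\in\mathcal B}\|M\|^6\big[\E_e(1-\sigma_e)(1-\tau_e)\big]^m\\
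&\le O(n^{-3})\,\E_\sigma\E_\tau\,\one_{\sigma\in\mathcal B}\,e^{\lambda n\|M\|^2}.
\end{align*}
It remains to bound $\E_\tau e^{\lambda n\|M\|^2}$ by a constant for each $\sigma\in\mathcal B$.

Let $\Gamma$ be a $q\times q$ matrix of independent standard Gaussian variables. For $\sigma\in\mathcal B$, \eqref{eq:simplex} gives
\[
\sum_u|\Gamma^{\T}\sigma_u|^2\le(1+\e)n\,\E_\omega|\Gamma^{\T}\omega|^2=\frac{(1+\e)n}{q}\|\Gamma\|^2 .
\]
We linearize the square using $e^{\|A\|^2/2}=\E_\Gamma\exp(\sum_{i,j}\Gamma_{ij}A_{ij})$, and apply Lemma~\ref{lem:subg} to each of the independent colors $\tau_u$:
\begin{align*}
\E_\tau e^{\lambda n\|M\|^2}
&=\E_\Gamma\prod_u\E_{\tau_u}\exp\Big(\sqrt{2\lambda/n}\,(\Gamma^{\T}\sigma_u)\cdot\tau_u\Big)\\
&\le\E_\Gamma\exp\Big(\frac{\lambda q}{2c_*n}\sum_u|\Gamma^{\T}\sigma_u|^2\Big)
\le\E_\Gamma\,e^{\alpha\|\Gamma\|^2/2}=(1-\alpha)^{-q^2/2}.
\end{align*}
Thus both terms in~\eqref{eq:split} are $O(n^{-3/2})$.\qed

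\section{Appendix: Proof of Lemma~\ref{lem:subg}}

Let $r=|\theta|>0$ and $X=\theta\cdot\omega$. Then $X\le r$, and by~\eqref{eq:simplex} $X$ has mean $0$ and variance $r^2/q$. The variable $Y$ that equals $r$ with probability $1/k$ and $-r/q$ with probability $q/k$ has the same mean and variance. Following Bennett~\cite{Be}, let $P$ be the quadratic that agrees with $e^x$ at $r$ and is tangent to it at $-r/q$. By the remainder formula for interpolation, for each $x\le r$ there is a real $\xi$ with
\[
e^x-P(x)=\tfrac16e^{\xi}(x+r/q)^2(x-r)\le0 .
\]
Hence $\E e^X\le\E P(X)=\E P(Y)=\E e^Y$.

The bound we need for $\E e^Y$ is the Kearns--Saul inequality~\cite{KS}. We derive it from the tangent bound for $\log\cosh$ used in~\cite{JJ}. Put $a=\frac12\log q$ and $y=kr/(2q)$. Then $\tanh a=(q-1)/k$, and the values and probabilities of $Y$ are $y\tanh a\pm y$ and $e^{\mp a}/(2\cosh a)$. So
\[
\log\E e^Y=y\tanh a+\log\cosh(y-a)-\log\cosh a .
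\]
The function $s\mapsto\log\cosh\sqrt s$ is concave on $[0,\infty)$, because $\tanh(x)/x$ decreases for $x>0$. It therefore lies below its tangent at $s=a^2$, and
\[
\log\E e^Y\le y\tanh a+\frac{\tanh a}{2a}\big((y-a)^2-a^2\big)=\frac{\tanh a}{2a}\,y^2
=\frac{1-q^{-2}}{4\log q}\,r^2=\frac{qr^2}{4c_*}.
\]
This proves the lemma.\qed

\end{document}
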